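\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}^3}
\newcommand{\e}{\varepsilon}
\newcommand{\hp}{\widehat\phi}
\newcommand{\tf}{\widetilde f}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\m}{\mathsf m}

\begin{document}

\title[Semi-classical limit for anisotropic solutions]{Semi-classical limit of the spatially homogeneous quantum Boltzmann equation: anisotropic solutions and global existence}
\author{Claude}
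\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, as the Planck constant tends to zero, solutions of the spatially homogeneous quantum Boltzmann equation converge strongly, along subsequences, to solutions of the Fokker--Planck--Landau equation. The data are anisotropic and have only bounded mass, energy and entropy. For fermions the sole hypothesis on the potential is that the diffusion coefficient is finite. For bosons we impose decay and non-degeneracy conditions on the potential, but no bound on the solutions that is uniform in the Planck constant. We also prove that every datum lying below a Gaussian generates a global bosonic solution once the Planck constant is small, and that the convergence is then uniform for $0\le t<\infty$.
\end{abstract}
\maketitle

\section{Introduction}

The quantum Boltzmann equation is the kinetic model for weakly coupled fermions or bosons. When the Planck constant tends to zero its collisions become grazing, and it should reduce to the Fokker--Planck--Landau (FPL) equation. Benedetto and Pulvirenti \cite{BP} proved this for the collision operators. He, Lu and Pulvirenti \cite{HLP} proved weak convergence of solutions, for general data when the statistics is neglected and for \emph{isotropic} solutions in the Fermi--Dirac and Bose--Einstein cases. They left open the control of the cubic terms without radial symmetry. He, Lu, Pulvirenti and Zhou \cite{HLPZ} then treated anisotropic data in weighted Sobolev spaces, with a rate of convergence, on a short time interval. Related limits, which involve the quantum Landau operator, are studied in \cite{GPTW,Sa}.

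For bosons there is also an existence problem. In the hard sphere model bounded solutions can blow up \cite{EV}, and global anisotropic solutions were constructed by Li and Lu \cite{LL} for a restricted class of bounded data.

In this paper we remove the isotropy assumption for both statistics, on time intervals of any length, and we construct global bosonic solutions for large anisotropic data in the semi-classical regime.

\subsection{Setting of the problem}

\subsubsection{The equations}
Let $\e=2\pi\hbar\in(0,1/2)$ and $\theta=1+\lambda\e^3f$. The values $\lambda=0,-1,+1$ give the Maxwell--Boltzmann (MB), Fermi--Dirac (FD) and Bose--Einstein (BE) equations
\begin{equation}\label{eq}
\partial_tf=Q(f):=\int_{\R\times{\mathbb S}^2}|(v-v_*)\cdot\omega|\,W(v'-v,v_*'-v)\big(f'f_*'\theta\theta_*-ff_*\theta'\theta_*'\big)\dd\omega\dd v_*.
\end{equation}
Here $v'=v-((v-v_*)\cdot\omega)\omega$ and $v_*'=v+v_*-v'$. The kernel is that of \cite{HLP}:
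\[
W(p,q)=w_p^2+w_q^2+2\lambda w_pw_q,\qquad w_p=w(|p|),\qquad w(r)=\e^{-2}\hp(r/\e),
\]
where the real function $\hp$ is the Fourier transform of the radial potential $\phi$.

The four velocities of a collision are the vertices of a rectangle. We write
\[
v_1=v,\quad v_2=v'=v+p,\quad v_3=v_*=v+p+q,\quad v_4=v_*'=v+q,\qquad p\perp q,
\]
and $u_i=u(v_i)$, $\Delta u=u_1-u_2+u_3-u_4$. Polar coordinates in $p$ show that $|(v-v_*)\cdot\omega|\dd\omega\dd v_*$ becomes $2\delta_0(p\cdot q)\dd p\dd q$, where $\delta_0$ is the Dirac mass. Set
\[
\dd\mu=2\delta_0(p\cdot q)\dd p\dd q\dd v,\qquad P=f_1f_3\theta_2\theta_4,\qquad P'=f_2f_4\theta_1\theta_3,\qquad J=P'-P.
\]

The limit equation, Eq.(FPL), is
\[
\partial_tf=\nabla\cdot\int_{\R}\frac{\Pi(v-v_*)}{|v-v_*|}(f_*\nabla f-f\nabla f_*)\dd v_*,\qquad \Pi(z)={\rm I}-\frac{z\otimes z}{|z|^2}.
\]

\smallskip\noindent{\bf Assumptions on the potential.} We always assume (A). The other two conditions are used only where stated.
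\begin{enumerate}
\item[(A)] The diffusion coefficient is finite and normalized: $2\pi\int_0^\infty r^3\hp(r)^2\dd r=1$.
\item[(B1)] $\hp$ is continuous and $|\hp(r)|\le C(1+r)^{-s}$ for some $s>2$.
\item[(B2)] (B1) holds with $s\ge5/2$, and $\hp(0)+\hp(r)\ne0$ for all $r\ge0$.
\end{enumerate}
For example, every normalized nonnegative Schwartz potential satisfies (B2), because then $|\hp(r)|<\hp(0)$ for $r>0$.

\subsubsection{Entropy and notions of solution}
Put $H(f)=\int f\log f$ and
\[
e_\e(x)=\int_0^x\log\frac{r}{1+\lambda\e^3r}\dd r,\qquad H_\e(f)=\int e_\e(f),\qquad D_\e(f)=\frac14\int WJ\log\frac{P'}P\dd\mu,
\]
with the usual conventions when $PP'=0$. Note that $D_\e(f)\ge\int W(\sqrt{P'}-\sqrt P)^2\dd\mu$.

\begin{definition}
A \emph{weak solution} of \eqref{eq} on $[0,T]$ is a function $0\le f\in L^\infty([0,T];L^1_2)$ with $\theta\ge0$ which conserves mass, momentum and energy and satisfies, for all $t\le T$ and $\psi\in C^2_c(\R)$,
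\begin{gather}
H_\e(f(t))+\int_0^tD_\e(f)\dd t'\le H_\e(f(0)),\label{ent}\\
\int\psi f(t)-\int\psi f(0)=\frac14\int_0^t\!\!\int WJ\Delta\psi\dd\mu\dd t'.\label{weak}
\end{gather}
A \emph{strong solution} is a solution $0\le f\in C^1([0,T];L^1_2\cap L^\infty)$ with $\theta\geq0$.
\end{definition}

Global weak solutions exist for $\lambda=0$, and for $\lambda=-1$ if $\hp$ is continuous and $(1+r)\hp(r)$ is bounded; see \cite[Section 1.3]{HLP} and \cite{CCL,Lu}.

\begin{definition}
A \emph{weak solution} of Eq.(FPL) is a weakly continuous map $t\mapsto f(t)\ge0$, bounded in $L^1_2\cap L\log L$, which conserves mass, momentum and energy and has the following properties. First, $\sqrt f\in L^2(0,T;H^1_{\rm loc})$. Second, with $V=(\nabla_v-\nabla_{v_*})\sqrt{ff_*}$, the dissipation $D_L(f)=2\iint|\Pi V|^2|v-v_*|^{-1}$ is integrable in time. Third, for $\psi\in C_c^2(\R)$,
\begin{equation}\label{wL}
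\int\psi f(t)-\int\psi f(0)=-\int_0^t\!\!\iint\frac{\sqrt{ff_*}}{|v-v_*|}\,\Pi V\cdot(\nabla\psi-\nabla\psi_*)\dd v\dd v_*\dd t'.
\end{equation}
\end{definition}

Such an $f$ is an $H$-solution in the sense of Villani \cite{V}. It belongs to $L^1(0,T;L^3_{\rm loc})$, so an integration by parts in \eqref{wL} also gives the usual distributional formulation, as in \cite{D}.

\subsection{Basic notations}
We write $\jv=(1+|v|^2)^{1/2}$, $\|f\|_{L^1_k}=\int\jv^k|f|$, and $B_R$ for the ball of radius $R$ about $0$. Throughout,
\[
\ell=\log\e^{-3},\qquad \tf=\min\{f,\e^{-3}\},\qquad z=p+q,\qquad\Omega=\{|p|<|q|\}.
\]
Constants $c,C$ are independent of $\e$ and $t$, unless they are written $C_\e$.

\subsection{Main results, difficulties and strategies}

Consider a sequence $\e\to0$ and data $f_0^\e\ge0$ such that
\begin{equation}\label{data}
\sup_\e\int f_0^\e\big(1+|v|^2+|\log f_0^\e|\big)\dd v<\infty.
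\end{equation}

\begin{theorem}[From Eq.(MB) and Eq.(FD) to Eq.(FPL)]\label{T1}
Assume {\rm (A)} and let $\lambda\in\{0,-1\}$, $T<\infty$. Let $f^\e$ be weak solutions of \eqref{eq} on $[0,T]$ whose data satisfy \eqref{data}. Then there are a subsequence and a weak solution $f$ of Eq.{\rm(FPL)} such that
\[
f^\e\to f\ \text{ strongly in }L^1((0,T)\times\R),\qquad f^\e(t)\rightharpoonup f(t)\ \text{ in }L^1(\R)\text{ for every }t\le T,
\]
and
\begin{equation}\label{entL}
H(f(t))+\int_0^tD_L(f)\dd t'\le\liminf_{\e\to0}H(f_0^\e),\qquad t\le T.
\end{equation}
The same holds for $\lambda=+1$ if the occupation numbers $\e^3f^\e$ are uniformly bounded.
\end{theorem}

The next theorem dispenses with the bound on the occupation numbers.

\begin{theorem}[From Eq.(BE) to Eq.(FPL)]\label{T2}
Assume {\rm(A)} and {\rm(B2)}, and let $\lambda=+1$. The conclusions of Theorem \ref{T1} hold for every sequence of strong solutions on $[0,T]$ whose data satisfy \eqref{data}.
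\end{theorem}

If the solutions are global, a diagonal argument gives one subsequence for all $T$.

\begin{theorem}[Global existence and convergence uniformly in time]\label{T3}
Assume {\rm(A)} and {\rm(B1)}, and let $\lambda\in\{0,\pm1\}$. Let $f_0$ be measurable with $0\le f_0\le C_0e^{-\beta|v|^2}$ for some $C_0,\beta>0$. There are $\e_0,N>0$ such that, for $\e\le\e_0$, equation \eqref{eq} has a unique global strong solution $f^\e$ with datum $f_0$, and $f^\e\le N\jv^{-6}$. Moreover
\[
\lim_{\e\to0}\ \sup_{0\le t<\infty}\|f^\e(t)-g(t)\|_{L^1_2}=0,
\]
where $g$ is the unique bounded solution of Eq.{\rm(FPL)} with datum $f_0$.
\end{theorem}

\begin{corollary}
Assume {\rm(A)} and {\rm(B1)}. For every $0\le f_0\in L^1_2\cap L\log L$ there are data $f_0^\e\to f_0$ in $L^1_2$, with $H(f_0^\e)\to H(f_0)$, such that Eq.{\rm(BE)} has global strong solutions for small $\e$, and Theorem \ref{T1} applies to them.
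\end{corollary}

Indeed, take $f_0^\e=\min\{f_0,n(\e)e^{-|v|^2}\}$, where $n(\e)\to\infty$ so slowly that Theorem \ref{T3} applies with $\e^3N\le1$.

\begin{remark}
Theorem \ref{T1} extends the first main theorem of \cite{HLP} from Eq.(MB) to Eq.(FD) with the same hypotheses. In both cases it improves weak convergence to strong convergence. In particular the cubic terms vanish in the limit, as asked in \cite{HLP}; see Remark \ref{cubic}. In contrast with \cite{HLPZ}, Theorem \ref{T3} needs no smoothness of the datum and holds for all times, but it gives no rate.
\end{remark}

\begin{remark}
Three points are not settled here. We do not continue anisotropic bosonic solutions past a possible blow-up, so Theorem \ref{T2} does not contain the result of \cite{HLP} on isotropic measure-valued solutions. We do not know whether (B2) is needed in Theorem \ref{T2}. Finally, subsequences appear in Theorems \ref{T1} and \ref{T2} because uniqueness for Eq.(FPL) is not known in $L^1_2\cap L\log L$; see \cite{T} for weak--strong uniqueness.
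\end{remark}

The difficulty is that the collision rate is of order $\e^{-2}$, while $\e^3f$ need not be small. We deal with it as follows.

$\bullet$ We never separate the cubic terms from the quadratic ones in the entropy dissipation. By the identity \eqref{id}, the full quantum dissipation is a Dirichlet form plus an \emph{exactly quadratic} term, and this term enjoys a cancellation. This is a quantum version of the splitting of Alexandre, Desvillettes, Villani and Wennberg \cite{ADVW}, which gave strong compactness in the classical grazing limit in \cite{AV}. Coercivity comes from a cone of directions, as in \cite{Si}. We make the cone locally constant by using the smoothing of the Radon transform.

$\bullet$ For bosons with large occupation numbers we do not estimate the particle flux. The physical entropy density divided by $\ell$ is asymptotic to the particle density, so we derive Eq.(FPL) from the \emph{local entropy balance}. Entropy localized in the values of $f$ was used for Eq.(FPL) in \cite{GGIV}. One cubic term remains, produced by two nearby peaks of $f$. It is controlled by the entropy that these peaks dissipate when they collide with each other.

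$\bullet$ For Theorem \ref{T3} we combine the limit theorem with the global regularity theorem of Guillen and Silvestre \cite{GS}. A barrier in the spirit of \cite{CSS} controls large velocities. At bounded velocities a Stampacchia iteration turns $L^1$-closeness into a pointwise bound, although \eqref{eq} is not smoothing for fixed $\e$.

\subsection{Organization of the paper}
Section 2 contains the preliminary estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5. The Appendix gives a bound for Eq.(FPL) that is uniform in time.

\section{Preliminary lemmas}

\subsection{Integrals over rectangles}
The measure $\mu$ and the kernel $W$ are invariant under the symmetries of the rectangle: the reflections $(1\,2)(3\,4)$ and $(1\,4)(2\,3)$, which preserve $\Omega$, and the exchange $p\leftrightarrow q$. Polar coordinates give
\begin{equation}\label{pol}
\begin{split}
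\int\delta_0(p\cdot y)F(|p|)\dd p&=\frac{2\pi}{|y|}\int_0^\infty F(r)r\dd r,\\
\int\delta_0(p\cdot(y-p))F(|p|)\dd p&=\frac{2\pi}{|y|}\int_0^{|y|}F(r)r\dd r.
\end{split}
\end{equation}
We have $|\sqrt W-|w_p||\le|w_q|$ and $\int_0^{|z|/\sqrt2}w(\sqrt{|z|^2-r^2})^2r^3\dd r\le\int_{|z|/\sqrt2}^\infty w^2r^3\dd r$. Hence (A) implies, for $z\ne0$,
\begin{equation}\label{mom}
\int_{|p|<|z-p|}\delta_0(p\cdot(z-p))\,W|p|^2\dd p\ \text{ is at most }\frac C{|z|}\text{ and tends to }\frac1{|z|}\text{ as }\e\to0.
\end{equation}

Let $a_{ij}=\sqrt{f_i\theta_j}$. For each of the three statistics, $a_{ij}^2-a_{ji}^2=f_i-f_j$. Also
\begin{equation}\label{diff}
\sqrt{P'}-\sqrt P=\tfrac12(a_{21}-a_{12})(a_{43}+a_{34})+\tfrac12(a_{21}+a_{12})(a_{43}-a_{34}).
\end{equation}
Squaring gives the basic identity
\begin{equation}\label{id}
\begin{gathered}
(\sqrt{P'}-\sqrt P)^2=\cF+\tfrac12(f_2-f_1)(f_4-f_3),\\
\cF:=\tfrac14(a_{21}-a_{12})^2(a_{43}+a_{34})^2+\tfrac14(a_{21}+a_{12})^2(a_{43}-a_{34})^2.
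\end{gathered}
\end{equation}
If $f_1\le f_2$ and $f_1\le\e^{-3}$, then $a_{12}\le a_{21}\le\sqrt{2f_2}$. Moreover $a_{43}^2+a_{34}^2=f_4+f_3(1+2\lambda\e^3f_4)$. Therefore
\begin{equation}\label{low}
\begin{aligned}
(a_{21}-a_{12})^2&\ge\tfrac18(\sqrt{f_2}-\sqrt{f_1})^2&&\text{if }\min\{f_1,f_2\}\le\e^{-3},\\
(a_{43}+a_{34})^2&\ge f_4&&\text{if }2f_4\le\e^{-3}.
\end{aligned}
\end{equation}

\begin{lemma}[Cancellation]\label{canc}
Let $\kappa\ge0$ satisfy $\int_0^\infty\kappa(r)(r+r^3)\dd r<\infty$. Let $G=G(x,|z|^2)$ be a function of the centre $x=v+z/2$ and of $|z|^2$, bounded in $C^2$, with $G(x,0)=0$. Then for $f\ge0$,
\[
\Big|\int_\Omega\kappa(|p|)G\,(f_2-f_1)(f_4-f_3)\dd\mu\Big|\le C_G\iint_U\frac{f(v)f(v+y)}{|y|}\int_0^{|y|}\kappa\, r^3\dd r\dd v\dd y.
\]
Here $U$ is the set of $(v,y)$ such that $[v,v+y]$ is a diagonal or a long side of a rectangle in the support of $G$.
\end{lemma}

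\begin{proof}
By reflection the integral equals $2\int_\Omega\kappa G(f_1f_3-f_1f_4)\dd\mu$. Take $y=z$ in the first term and $y=q$ in the second, and put $x=v+y/2$. Up to a common factor, the kernels multiplying $f(v)f(v+y)$ are
\[
\frac{2\pi}{|y|}G(x,|y|^2)\int_0^{|y|/\sqrt2}\kappa\,r\dd r\quad\text{and}\quad\frac1{|y|}\int_{p\perp y,\,|p|<|y|}\kappa\,G\big(x+\tfrac p2,|y|^2+|p|^2\big)\dd^2p.
\]
In the second kernel $G$ equals $G(x,|y|^2)$, plus a term odd in $p$, plus $O(|p|^2)$. Finally $|G(x,|y|^2)|\le C|y|^2\le 2Cr^2$ for $r\ge|y|/\sqrt2$.
\end{proof}

\subsection{Coercivity}
Define $[u]_\e^2=\int\min\{|\xi|^2,\e^{-2}\}|\widehat u(\xi)|^2\dd\xi$. Split the frequencies at $|\xi|=1/\e$ and apply Sobolev's inequality to the low ones. For every measurable set $S$ and every $y\in\R$ this gives
\begin{equation}\label{FK}
\int_Su^2\le C(|S|^{2/3}+\e^2)[u]_\e^2,\qquad\|u(\cdot+y)-u\|_2\le C(|y|+\e)[u]_\e.
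\end{equation}
Fix $c_0>0$ and a set $I\subset[r_1,r_2]\subset(0,\infty)$ of positive measure on which $|\hp|\ge c_0$. Set
\[
\kappa_\e(r)=c_0^2\e^{-4}1_I(r/\e)\le w(r)^2,\qquad K_\rho(v,p)=\kappa_\e(|p|)\int\delta_0(p\cdot q)\rho(v+q)\dd q.
\]

\begin{lemma}\label{coer}
Given $m,M,R>0$, there are $c>0$ and arbitrarily small $r_0>0$ with the following property. Let $0\le\rho\le M1_{B_R}$, $\int\rho\ge m$ and $v_0\in B_R$, and put $B=B(v_0,2r_0)$. Then there is a set $E\subset B_{r_2}$ with $|E|\ge c$ such that
\begin{equation}\label{cone}
K_\rho(v,\e k)\ge c\,\e^{-5}\qquad\text{for a.e. }(v,k)\in B\times E.
\end{equation}
Moreover, for $\chi\in C_c^1(B(v_0,r_0))$, $u\in L^2$ and $\e r_2<r_0$,
\begin{equation}\label{coe}
[\chi u]_\e^2\le C_\chi\int_B\!\int K_\rho(v,p)\,|u(v+p)-u(v)|^2\dd p\dd v+C_\chi\|u\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal R(n,\sigma)$ be the integral of $\rho$ over the plane $\{y\cdot n=\sigma\}$, where $n\in{\mathbb S}^2$. Then $K_\rho(v,rn)=\kappa_\e(r)r^{-1}\mathcal R(n,v\cdot n)$. We have $\mathcal R\le\pi R^2M$ and, for $\bar v\in B_{R+1}$,
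\[
\int_{{\mathbb S}^2}\mathcal R(n,\bar v\cdot n)\dd n=2\pi\int\frac{\rho(y)}{|y-\bar v|}\dd y\ge\frac{2\pi m}{2R+1}.
\]
So $\mathcal R(n,\bar v\cdot n)\ge2c_1$ on a set of directions of measure at least $2c_1$, with $c_1=c_1(m,M,R)$.

The Fourier transform of $\mathcal R(n,\cdot)$ is the restriction of $\widehat\rho$ to the line ${\mathbb R}n$. By Plancherel's theorem,
\[
\int_{{\mathbb S}^2}\|\partial_\sigma\mathcal R(n,\cdot)\|_2^2\dd n=8\pi^2\|\rho\|_2^2.
\]
Outside a set of directions of measure $c_1$, the function $\mathcal R(n,\cdot)$ therefore has a representative with bounded $C^{1/2}$ seminorm. By Fubini's theorem we can choose $\bar v\in B$ so that $\mathcal R(n,\bar v\cdot n)$ is the value of this representative for almost all such $n$. If $r_0$ is small, then $\mathcal R(n,v\cdot n)\ge c_1$ for a.e.\ $v\in B$ and all $n$ in a set $\Sigma$ of measure at least $c_1$. This proves \eqref{cone} with $E=\{rn:r\in I,\ n\in\Sigma\}$.

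The set of $k\in B_{r_2}$ with $|e^{ik\cdot\xi}-1|\le\eta\min\{|\xi|,1\}$ has measure at most $C\eta$, uniformly in $\xi\neq0$. Hence $\int_E|e^{ik\cdot\xi}-1|^2\dd k\ge c\min\{|\xi|^2,1\}$, and
\[
[\chi u]_\e^2\le C\e^{-2}\int_E\|(\chi u)(\cdot+\e k)-\chi u\|_2^2\dd k.
\]
The product rule for differences and \eqref{cone} now give \eqref{coe}.
\end{proof}

\subsection{Strong solutions}\label{strong}
Assume (B1). By \eqref{pol}, the integrals of $W|f_3|$, $w_p^2|f_4|$ and $w_q^2|f_2|$ against $\delta_0(p\cdot q)\dd p\dd q$ are at most $C_\e\int|f(v+y)||y|^{-1}\dd y$. Each monomial of $J$ contains $f_1f_3$ or $f_2f_4$, and $|v_1|^2\le|v_2|^2+|v_4|^2$. It follows that $Q$ is a continuous polynomial map on $X=L^1_2\cap L^\infty$.

So \eqref{eq} is an ordinary differential equation in $X$, with local existence, uniqueness and continuous dependence. Its solutions conserve mass, momentum and energy. The gain--loss form of $Q$ shows, as usual, that nonnegativity is preserved and that $f(t)\ge e^{-C_\e t}f(0)$.

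Let $f$ be a strong solution on $[0,T]$ with $\inf\theta>0$. For small $\eta>0$ the solution with datum $f(0)+\eta e^{-|v|^2}$ exists on $[0,T]$, and it tends to $f$ in $C([0,T];X)$ as $\eta\to0$. Its logarithm is bounded by $C_{\e,\eta}\jv^2$, so it satisfies \eqref{ent} with equality. By Fatou's lemma, $f$ satisfies \eqref{ent} and is a weak solution.

\subsection{Consequences of the entropy inequality}
Let $f=f^\e$ be as in Theorem \ref{T1} or \ref{T2}, and write $D=D_\e(f(t))$. If the masses tend to zero along a subsequence, these theorems hold with limit $0$. We therefore assume $\int f\ge m_0>0$.

Integrating $e_\e'$ gives
\begin{equation}\label{ee}
f\log\tf-2f\le e_\e(f)\le f\log f-f+\e^3f\tf.
\end{equation}
The negative part of $f\log f$ is controlled by the mass and energy. Thus \eqref{data} and \eqref{ent} yield
\begin{equation}\label{ap}
\sup_t\int\big(f\jv^2+f|\log\tf|+|e_\e(f)|\big)+\int_0^TD\dd t\le C,\qquad\int_{\{f>M\}}f\le\frac C{\log M}
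\end{equation}
for $2\le M\le\e^{-3}$. In particular $\|f-\tf\|_1\le C/\ell$, and $\tf$ is uniformly integrable, for bosons as well.

\begin{proposition}\label{reg}
Let $\chi\in C^1_c(\R)$ and $R>0$. For small $\e$, all $t$ and all $\delta\in(0,1]$,
\begin{gather}
\big[\chi\tf^{1/2}\big]_\e^2\le C_\chi(1+D),\label{H1}\\
\sup_x\int_{B_R\cap B(x,\delta)}\Big(\frac{\tf(v)}{|v-x|}+\frac{f(v)}{|v-x|+\e}\Big)\dd v\le C_R(\delta+\e^{1/3})(1+D).\label{hardy}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{ap} there are $M,R',\delta_1>0$ such that, for all $v_0$, the function
\[
\rho=f\,1_{\{f\le M\}}1_{B_{R'}\setminus B(v_0,2\delta_1)}
\]
has mass at least $m_0/2$. We take $R'$ so large that $B_{R'}$ contains the closure of $B_R$ and the support of $\chi$. Let $0\le G(|z|^2)\le1$ be smooth, equal to $0$ for $|z|\le\delta_1/2$ and to $1$ for $|z|\ge\delta_1$.

We claim that
\[
\int_\Omega\kappa_\e G(\sqrt{P'}-\sqrt P)^2\dd\mu\le C(1+D).
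\]
Recall that $\kappa_\e\le2W+2w_q^2$. If $\theta$ is uniformly bounded, the term with $w_q^2$ is at most $C\|f\|_1^2$, by \eqref{pol} and (A). Under (B1), $w_q$ is bounded on $\Omega\cap\{G\ne0\}$ uniformly in $\e$, so $\kappa_\e\le4W$ there for small $\e$. The claim follows in both cases.

By \eqref{id} and Lemma \ref{canc}, $\int_\Omega\kappa_\e G\cF\dd\mu\le C(1+D)$. Take $B=B(v_0,2r_0)$ from Lemma \ref{coer}, with $2r_0\le\delta_1$. If $v\in B$ and $\rho(v+q)\ne0$, then $|q|\ge\delta_1$ and $G=1$. So \eqref{low} gives
\begin{equation}\label{Kb}
\int_B\!\int K_\rho(v,p)(a_{21}-a_{12})^2\dd p\dd v\le C(1+D).
\end{equation}
Now \eqref{H1} follows from \eqref{low}, \eqref{coe} and a partition of unity.

Suppose $v\in B$ and $f(v)\ge4\e^{-3}$. Since $|\{f>\e^{-3}\}|\le C\e^3/\ell$, we have $f(v+\e k)\le\e^{-3}$ for at least half of the $k\in E$. For these $k$, \eqref{low} gives $(a_{21}-a_{12})^2\ge f(v)/32$. By \eqref{cone} and \eqref{Kb},
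\[
\int_{B_R}f\,1_{\{f\ge4\e^{-3}\}}\le C\e^2(1+D).
\]
Elsewhere $f\le4\tf$. Using \eqref{FK} and \eqref{H1} we obtain
\[
\int_{B_R\cap B(x,r)}f\le Cr^2(1+D)\qquad(r\ge\e).
\]
Summing over dyadic shells proves \eqref{hardy}, except for the integral of $\tf/|v-x|$ over $B_R\cap B(x,\e)$. That integral is at most $C\|\tf\|_\infty^{1/3}(\int_{B_R\cap B(x,\e)}\tf)^{2/3}\le C\e^{1/3}(1+D)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Put $p=\e k$ and $\dd\nu=\delta_0(k\cdot q)\dd k\dd q\dd v\dd t$, so that $\dd\mu\dd t=2\e^2\dd\nu$. The measure $\nu$ does not depend on $\e$. The word ``locally'' will refer to compact sets on which $k,q\ne0$. Define
\[
\Xi^\e=\e\sqrt W(\sqrt{P'}-\sqrt P)1_\Omega,\qquad Z^\e=\e^2W|p|^2\min\{|z|,1\}^2(f_1f_3+f_2f_4)1_\Omega.
\]
By symmetry and \eqref{mom},
\begin{equation}\label{XZ}
4\int_{[0,t]}|\Xi^\e|^2\dd\nu\le\int_0^tD\dd t',\qquad\int_{[t_1,t_2]}Z^\e\dd\nu\le C(t_2-t_1).
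\end{equation}
By (A), $\hp(|q|/\e)\to0$ in $L^2_{\rm loc}(\{q\ne0\})$. Hence $\e^2\sqrt W\to|\hp(|k|)|$ locally in measure.

\begin{proposition}\label{flux}
Assume the hypotheses of Theorem \ref{T1} or \ref{T2}. For each $\psi\in C_c^2(\R)$ there are functions $\zeta^\e$ with the following properties.

{\rm(a)} $\int\psi f^\e(t)-\int\psi f^\e(0)=\int_{[0,t]}\Xi^\e\zeta^\e\dd\nu+o(1)$, uniformly in $t\le T$.

{\rm(b)} For each $\delta\in(0,1)$, $|\zeta^\e|^2\le C_\delta Z^\e+Y^{\e,\delta}$, where $Y^{\e,\delta}\ge0$ and $\limsup_{\e\to0}\int Y^{\e,\delta}\dd\nu\le C\delta$.

{\rm(c)} If $f^\e\to f$ in $L^1((0,T)\times\R)$, then, locally in measure and with $v_*=v+q$,
\[
\zeta^\e\to\zeta:=2|\hp(|k|)|\sqrt{ff_*}\;k\cdot(\nabla\psi_*-\nabla\psi).
\]
\end{proposition}

Under the hypotheses of Theorem \ref{T1}, take $\zeta^\e=\e\sqrt W(\sqrt{P'}+\sqrt P)\Delta\psi\,1_\Omega$. Then (a) is \eqref{weak}. Property (b) holds with $Y^{\e,\delta}=0$, because $\theta$ is bounded and $|\Delta\psi|\le C|p|\min\{|z|,1\}$. Property (c) follows from the continuity of translations in $L^1$.

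The other case of Proposition \ref{flux} is proved in Section 4. The argument below applies to both cases.

\begin{proof}[Proof of Theorem \ref{T1}]
{\bf Step 1. Weak compactness.} By (a), (b) and \eqref{XZ},
\[
\Big|\int\psi f^\e(t_2)-\int\psi f^\e(t_1)\Big|\le C(C_\delta|t_2-t_1|+\delta)^{1/2}+o(1).
\]
Combine this with \eqref{ap} and the Dunford--Pettis and Arzel\`a--Ascoli theorems. Along a subsequence, $f^\e(t)\rightharpoonup f(t)$ in $L^1$ for every $t$. The limit is weakly continuous, is bounded in $L^1_2\cap L\log L$, and conserves mass and momentum.

{\bf Step 2. Strong compactness.} Put $u^\e=(\tf^\e)^{1/2}$. By \eqref{H1}, \eqref{FK} and \eqref{ap},
\begin{equation}\label{tr}
\|u^\e(\cdot,\cdot+y)-u^\e\|_{L^2((0,T)\times B_R)}\le C_R(|y|+\e)\qquad(|y|\le R).
\end{equation}
Let $\varphi_r$ be a mollifier in $v$ at scale $r$. Since $\|f^\e-\tf^\e\|_1\le C/\ell$, we get
\[
\limsup_{\e\to0}\|f^\e-\varphi_r*f^\e\|_{L^1((0,T)\times B_R)}\le C_Rr.
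\]
Step 1 gives $\varphi_r*f^\e\to\varphi_r*f$ in $L^1((0,T)\times B_R)$. With the energy bound, we conclude that $f^\e\to f$ in $L^1((0,T)\times\R)$. Passing to the limit in \eqref{tr} shows that $\sqrt f\in L^2(0,T;H^1_{\rm loc})$.

{\bf Step 3. The limit of $\Xi^\e$.} By \eqref{tr}, the quotients $(u_2^\e-u_1^\e)/\e$ and $(u_4^\e-u_3^\e)/\e$ are bounded in $L^2_{\rm loc}(\nu)$. They converge weakly to $k\cdot\nabla\sqrt f(v)$ and $-k\cdot\nabla\sqrt f(v+q)$.

Pass to a subsequence along which the four functions $f_i^\e$ and $\e^2\sqrt W$ converge $\nu$-almost everywhere. By Egorov's theorem we can exhaust the space by bounded sets on which they converge uniformly to bounded limits. On such a set $\theta_i\to1$ uniformly, and
\[
a_{21}-a_{12}=(u^\e_2-u^\e_1)\frac{u^\e_2+u^\e_1}{a_{21}+a_{12}},
\]
where the last factor tends uniformly to $1$ (we set $0/0=1$). The same holds for $a_{43}-a_{34}$. Therefore \eqref{diff} identifies the weak limit of $\Xi^\e$ on each of these sets. As $\Xi^\e$ is bounded in $L^2(\nu)$,
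\[
\Xi^\e\rightharpoonup\Xi:=|\hp(|k|)|\,k\cdot V\qquad\text{in }L^2(\nu).
\]

{\bf Step 4. The limit equation.} The functions $Z^\e$ converge locally in measure to $Z=2\hp(|k|)^2|k|^2\min\{|q|,1\}^2ff_*$. By \eqref{mom} and Step 2, $\int Z^\e\dd\nu\to\int Z\dd\nu$. Hence $Z^\e\to Z$ in $L^1(\nu)$. Properties (b) and (c) and Vitali's argument now give $\zeta^\e\to\zeta$ strongly in $L^2(\nu)$. By (A),
\[
\int\delta_0(k\cdot q)\hp(|k|)^2\,k\otimes k\dd k=\frac{\Pi(q)}{2|q|}.
\]
So (a) becomes \eqref{wL} in the limit, and $4\int_{[0,t]}\Xi^2\dd\nu=\int_0^tD_L(f)\dd t'$.

{\bf Step 5. Entropy and energy.} By \eqref{ee} and \eqref{ap}, $H_\e(f_0^\e)\le H(f_0^\e)-\int f(0)+o(1)$. Convexity gives $e_\e(f^\e(t))\ge e_\e(y)+e_\e'(y)(f^\e(t)-y)$, where we take $y=\min\{n,\max\{f(t),e^{-n\jv}\}\}$. Integrate, let $\e\to0$, and then let $n\to\infty$. This gives
\[
\liminf_{\e\to0}H_\e(f^\e(t))\ge H(f(t))-\int f(0).
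\]
Now \eqref{entL} follows from \eqref{ent}, \eqref{XZ} and the weak lower semicontinuity of the $L^2$ norm.

Finally take $\psi=|v|^2\chi(v/R)$ in \eqref{wL}, with $\chi\in C_c^\infty$ equal to $1$ on $B_1$. The gradient of $\psi$ is Lipschitz uniformly in $R$, and $\Pi(\nabla\psi-\nabla\psi_*)=0$ when $v,v_*\in B_R$. So the right side of \eqref{wL} is at most
\[
C\Big(\int_0^T\!\!\iint_{\max\{|v|,|v_*|\}\ge R}|v-v_*|ff_*\Big)^{1/2},
\]
which tends to $0$ as $R\to\infty$. Thus $f$ conserves energy.
\end{proof}

\begin{remark}\label{cubic}
In \cite{HLP} the right side of \eqref{weak} is split into a quadratic part $\int_0^t\iint L^\e_\lambda[\psi]f^\e f_*^\e$ and a cubic part. It is shown there (Section 2.2) that $|L^\e_\lambda[\psi]|\le C/|v-v_*|$ and that $L^\e_\lambda[\psi]$ converges pointwise to the Landau kernel. For fermions $\tf=f$, so \eqref{hardy} and Step 2 show that the quadratic part alone converges to the right side of \eqref{wL}. Hence the cubic part tends to zero.
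\end{remark}

\section{Proof of Theorem \ref{T2}}

It remains to prove Proposition \ref{flux} for strong bosonic solutions under (B2). By Section \ref{strong} we may perturb each $f^\e$, changing it by $o(1)$ in $C([0,T];X)$ and its initial entropy by $o(1)$. We may thus assume that $f=f^\e\ge c_\e e^{-|v|^2}$. All the integrals below are then finite.

Fix $\psi\in C_c^2(B_R)$ and put $\bar w_p=C\e^{-2}(1+|p|/\e)^{-s}\ge|w_p|$. On $\Omega$ we have $W\le4\bar w_p^2$. Define
\[
h=\log\Big(1+\frac1{\e^3f}\Big)>0,\qquad\gamma=\frac{f\theta h^2}{\ell^2}.
\]
Then $\e^3f=(e^h-1)^{-1}$, $\theta=(1-e^{-h})^{-1}$ and $P'/P=e^{\Delta h}$.

We have $x(1+x)\log^2(1+1/x)\le1$ for $x>0$, and $h\le\ell+1+\log_-f$ when $f\le\e^{-3}$. Hence
\begin{equation}\label{gam}
\gamma\le\e^{-3}\ell^{-2},\qquad\gamma\le C(\tf+\gamma^0),\qquad\gamma^0:=\ell^{-2}\min\{f,1\}^{3/4}.
\end{equation}
The energy bound gives $\|\gamma^0\|_1+\|\gamma^0\|_\infty\le C\ell^{-2}$. By \eqref{hardy}, the function $\Gamma=\gamma1_{B_{R+1}}$ satisfies
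\begin{equation}\label{Gam}
\sup_x\int\frac{\Gamma(x+y)}{|y|}\dd y\le C(1+D).
\end{equation}

\subsection{The remaining cubic term}

\begin{lemma}\label{peaks}
There are numbers $\omega(\e)\to0$ such that, for all $t$,
\[
\mathcal K:=\e^3\int_\Omega W(\psi_1-\psi_2)^2\gamma_1f_3f_4\dd\mu\le\omega(\e)(1+D).
\]
\end{lemma}

\begin{proof}
{\bf Step 1. Reductions.} For fixed $v_3,v_4$ we have $\int\delta_0(p\cdot q)(\psi_1-\psi_2)^2\dd q\le C/|p|$. By \eqref{gam}, the region $|p|>1$ therefore contributes at most $C\ell^{-2}$.

For $|p|\le1$ we may replace $\gamma$ by $\Gamma$. Let $x$ be the one of $v_3,v_4$ at which $f$ is larger. Call the other point $x+p$, changing the sign of $p$ if necessary, and write $v_1=x+y$. The constraint becomes $p\cdot y=\iota|p|^2$, with $\iota=0$ or $1$. It suffices to estimate, for both values of $\iota$,
\[
\mathcal K_\iota=\e^3\int_{f(x+p)\le f(x)}\bar w_p^2|p|^2\,\Gamma(x+y)f(x)f(x+p)\,\delta_0(p\cdot y-\iota|p|^2)\dd x\dd p\dd y.
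\]
Fix $\eta>0$. By \eqref{pol} and \eqref{Gam}, the region $\e^3f(x+p)\le\eta$ contributes at most $C\eta(1+D)$.

{\bf Step 2. A collision between the two peaks.} Suppose $\eta<\e^3f(x+p)\le\e^3f(x)$. For $j\perp p-j$, consider the new rectangle with vertices $x,\ x+j,\ x+p,\ x+p-j$. In this step the indices $1,2,3,4$ and the symbols $P,P'$ refer to it. We claim that
\begin{equation}\label{two}
f(x)f(x+p)\le16(\sqrt{P'}-\sqrt P)^2+C_\eta f(x)f(x+j).
\end{equation}
Indeed, $h_1\le h_3\le\log(1+1/\eta)$. If $h_2<4h_3$, then $f_3\le C_\eta f_2$. If $h_2\ge4h_3$, then $\Delta h\le-(h_2+h_4)/2$, and
\[
(\sqrt{P'}-\sqrt P)^2=f_1f_3\theta_2\theta_4(1-e^{\Delta h/2})^2\ge f_1f_3\prod_{i=2,4}\frac{1-e^{-h_i/4}}{1-e^{-h_i}}\ge\frac{f_1f_3}{16}.
\]
This proves \eqref{two}.

By (B2) there is $c_2\in(0,1]$ such that $W(j,q)\ge c\e^{-4}$ whenever $|j|\le c_2\e$. Put $d_p=c_2\min\{|p|,\e\}$. We average \eqref{two} with respect to the measure
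\[
\frac{4|p|}{3\pi d_p^2}\,\delta_0(j\cdot(p-j))\,1_{\{d_p/2\le|j|\le d_p\}}\dd j,
\]
which has total mass one by \eqref{pol}, and insert the result in $\mathcal K_\iota$.

{\bf Step 3. The first term of \eqref{two}.} By \eqref{gam}, the integral in $y$ is at most $C\e^{-3}\ell^{-2}/|p|$. Also $\bar w_p^2|p|^2d_p^{-2}\le C\e^{-4}\le CW(j,p-j)$. So this term contributes at most
\[
C\ell^{-2}\int W(j,p-j)(\sqrt{P'}-\sqrt P)^2\delta_0(j\cdot(p-j))\dd x\dd p\dd j\le C\ell^{-2}D.
\]

{\bf Step 4. The second term of \eqref{two}.} Here we integrate first in $p$. The inversion $\xi=p/|p|^2$ has $\dd p=|p|^6\dd\xi$, and it divides the argument of each Dirac mass by $|p|^2$. Consequently
\begin{align*}
&\int\frac{\bar w_p^2|p|^3}{d_p^2}1_{\{d_p/2\le|j|\le d_p\}}\,\delta_0(j\cdot p-|j|^2)\,\delta_0(p\cdot y-\iota|p|^2)\dd p\\
&\qquad\le|j|^2\sup_p\frac{4\bar w_p^2|p|^5}{d_p^4}\int\delta_0(j\cdot\xi-|j|^2|\xi|^2)\,\delta_0(\xi\cdot y-\iota)\dd\xi\le\frac{C\e^{-3}}{|y|}.
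\end{align*}
The supremum is at most $C\e^{-3}$ because $s\ge5/2$. The last integral is at most $\pi/(|j|^2|y|)$, as one sees by using polar coordinates in the plane $\{\xi\cdot y=\iota\}$.

By \eqref{ap} with $M=1/\e$, we have $\int_{|j|\le\e}f(x+j)\dd j\le C/\ell$. Together with \eqref{Gam}, this bounds the contribution of the second term by $C_\eta\ell^{-1}(1+D)$.

Altogether $\mathcal K\le(C\eta+C_\eta/\ell)(1+D)$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The local entropy balance}

\begin{proof}[Proof of Proposition \ref{flux} under the hypotheses of Theorem \ref{T2}]
{\bf Step 1. Decomposition of the entropy flux.} The function $\ell f-e_\e(f)$ has derivative $h$ with respect to $f$. Multiply \eqref{eq} by $\psi h/\ell$ and use the bound on $\int|e_\e(f)|$ in \eqref{ap}:
\begin{equation}\label{loc}
\int\psi f(t)-\int\psi f(0)=\frac1{2\ell}\int_0^t\!\!\int_\Omega WJ\Delta(\psi h)\dd\mu\dd t'+O(1/\ell).
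\end{equation}
Let $h_{12}=\min\{h_1,h_2\}$, and let $\psi_{12}$ be the value of $\psi$ at whichever of $v_1,v_2$ has the larger $h$. Define $h_{34}$ and $\psi_{34}$ in the same way. Then
\begin{equation}\label{dec}
\Delta(\psi h)=\psi_{12}\Delta h+(\psi_{34}-\psi_{12})(h_3-h_4)+\big\{h_{12}(\psi_1-\psi_2)+h_{34}(\psi_3-\psi_4)\big\}.
\end{equation}
The first term contributes $O(\ell^{-1}\int D)$ to \eqref{loc}. With the expression in braces we define
\[
\zeta^\e=\e\sqrt W(\sqrt{P'}+\sqrt P)\,\ell^{-1}\big\{h_{12}(\psi_1-\psi_2)+h_{34}(\psi_3-\psi_4)\big\}1_\Omega.
\]
Property (a) will follow once we show that the middle term of \eqref{dec} also contributes $O(1/\ell)$.

{\bf Step 2. The middle term.} Put $d=|h_3-h_4|$. We claim that
\begin{equation}\label{pt}
|J|\,d\le2J\Delta h+C|\sqrt{P'}-\sqrt P|\sqrt{\cF}.
\end{equation}
This is clear if $d\le2|\Delta h|$. Otherwise we may suppose by reflection that $h_3>h_4$, and then $h_1-h_2\le-d/2$. Thus $a_{34}=e^{-d/2}a_{43}$ and $a_{21}\le e^{-d/4}a_{12}$. It follows that
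\[
(\sqrt{P'}+\sqrt P)\,d\le2d\,e^{-d/4}a_{12}a_{43}\le Ca_{12}(a_{43}-a_{34})\le C\sqrt\cF,
\]
which proves \eqref{pt}.

Let $0\le\chi\in C_c^\infty(B_{R+2})$ equal $1$ on $B_{R+1}$. Let $G_0\ge0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[4,\infty)$. The weight
\[
G(x,|z|^2)=\chi(x)\frac{|z|^2}{1+|z|^2}+G_0(|z|^2)
\]
satisfies $|\psi_{34}-\psi_{12}|^2\le CG\le C\min\{|z|^2,1\}$. In view of \eqref{pt} and the Cauchy--Schwarz inequality, it suffices to prove that $\int_\Omega WG\cF\dd\mu\le C(1+D)$. By \eqref{id} this reduces to
\begin{equation}\label{quad}
\Big|\int_\Omega WG\,(f_2-f_1)(f_4-f_3)\dd\mu\Big|\le C\iint_{\{|y|\ge1/2\}\cup\{|v|\le R+3\}}\frac{f(v)f(v+y)}{|y|+\e}\dd v\dd y,
\end{equation}
since the right side is at most $C(1+D)$ by \eqref{hardy}.

With $w_p^2$ in place of $W$, \eqref{quad} follows from Lemma \ref{canc} and the bound $\int_0^{|y|}w^2r^3\dd r\le C\min\{1,|y|/\e\}$. For the remainder, we have on $\Omega$
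\[
|W-w_p^2|\,G\le C\bar w_p\bar w_q|q|^2\le C\bar w_p\min\{1,|q|/\e\}.
\]
Each of the four products in $(f_2-f_1)(f_4-f_3)$ joins two vertices at a distance $|y|\ge|q|$. Since $\int_0^\infty\bar w\,r\dd r\le C$, \eqref{pol} again gives a kernel bounded by $C/(|y|+\e)$. This proves \eqref{quad}, and hence (a).

{\bf Step 3. Proof of (b).} As functions of $h$, $\theta$ decreases and $\theta h^2$ increases. Therefore $\theta_2h_{12}^2\le\theta_1h_1^2$, and
\begin{equation}\label{Ph}
\ell^{-2}h_{12}^2P\le\gamma_1f_3\theta_4.
\end{equation}
So $|\zeta^\e|^2$ is bounded by a constant times the sum of
\[
\e^2W(\psi_1-\psi_2)^2\gamma_1f_3(1+\e^3f_4)1_\Omega
\]
and its three images under the reflections.

By Lemma \ref{peaks}, the part containing $\e^3f_4$ tends to $0$ in $L^1(\nu)$. In the other part we use $\gamma\le C(\tf+\gamma^0)$ and \eqref{mom}. The term with $\gamma^0$ has integral $O(\ell^{-2})$. The term with $\tf$ is at most $C\delta^{-2}Z^\e$ where $|z|\ge\delta$. Where $|z|<\delta$ it vanishes unless $v_1\in B_{R+1}$, so by \eqref{hardy} its integral there is at most $C(\delta+\e^{1/3})$. This proves (b).

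{\bf Step 4. Proof of (c).} Suppose $f^\e\to f$ in $L^1$, and pass to a subsequence along which the four functions $f_i^\e$ converge $\nu$-almost everywhere. Where $f(t,v)>0$ we have $h_{12}/\ell\to1$. Where $f(t,v)=0$, \eqref{Ph} and \eqref{gam} give $(\sqrt{P'}+\sqrt P)h_{12}/\ell\to0$. In both cases
\[
(\sqrt{P'}+\sqrt P)h_{12}/\ell\to2\sqrt{ff_*}.
\]
The same holds with $h_{34}$, and (c) follows.
\end{proof}

The five steps of Section 3 now prove Theorem \ref{T2}.

\section{Proof of Theorem \ref{T3}}

We may assume that $m_0=\int f_0>0$. Let $b=\jv^{-6}$. By Proposition \ref{landau} in the Appendix, we can fix $N$ such that $g(t)\le Nb/4$ for all $t\ge0$. Constants may now depend on $N$ and $m_0$, and we take $\e^3N\le1/2$.

\subsection{Pointwise estimates}
For fixed $v$ write $\cI[F]=4\int F\delta_0(p\cdot q)\dd p\dd q$. We use the identity
\[
J=(f_2-f_1)f_4\theta_3+f_1\theta_2(f_4-f_3)
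\]
and the symmetry $p\leftrightarrow q$ to write $Q=Q_1+Q_2+Q_3+Q_4$, where
\begin{align*}
Q_1&=\cI[w_p^2(f_2-f_1)f_4\theta_3],&Q_2&=f_1\,\cI[w_p^2(f_4-f_3)]=f\,(S*f),\\
Q_3&=\lambda\e^3f_1\,\cI[w_p^2f_2(f_4-f_3)],&Q_4&=\lambda\,\cI[w_pw_qJ].
\end{align*}
By \eqref{pol}, $S(y)=\frac{8\pi}{|y|}\int_{|y|}^\infty w^2r\dd r\ge0$, and $\int S=8\pi$.

Let $\cL u=\cI[w_p^2f_4(u_2-u_1)]$ and $\mathcal E(u)=\int w_p^2f_4(u_2-u_1)^2\dd\mu$. Reflection gives
\begin{equation}\label{en}
\int u\,\cL u=-\mathcal E(u)-\frac12\int u^2\,S*f\le-\mathcal E(u).
\end{equation}

\begin{lemma}\label{bar}
Suppose $0\le f\le Nb$ and $\int f=m_0$.

{\rm(i)} $|Q(f)-\cL f|\le C$, and $|\cL\varphi|\le C\|D^2\varphi\|_\infty$ for $\varphi\in C^2$.

{\rm(ii)} There is $R_0$ such that, for small $\e$, $Q(f)\le C_\e(Nb-f)$ on $\{|v|\ge R_0\}$.

{\rm(iii)} $Q$ is a continuous polynomial map on $\{u:u/b\in L^\infty\}$.
\end{lemma}

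\begin{proof}
By (B1), $|w(r)|\le Cr^{-s}$, $\int|w|r\dd r\le C$, and $\int w^2r^j\dd r\le C\e^{j-3}$ for $j=1,2,3$. We also use two properties of $b$. First, $\int b_4\langle v_4\rangle^2|q|^{-1}\dd q\le C/\jv$. Second, the integral of $b$ over the part of any plane lying outside $B_r$ is at most $C(1+r)^{-4}$.

By \eqref{pol}, $\cI[w_p^2(b_3+b_4)]\le C\e^{-2}$ and $\cI[|w_pw_q|]\le C$. So $Q_1-\cL f$ and $Q_3$ are $O(\e)$, while $Q_2$ and $Q_4$ are bounded. The bound on $\cL\varphi$ follows from Taylor's formula, because the term linear in $p$ is odd. This proves (i).

For (ii), note that $Q(f)(v)$ is affine in the value $f_1=f(v)$, with a coefficient bounded by $C_\e$. It thus suffices to show that $Q\le0$ when $f_1$ is replaced by $Nb_1$. Below, $o(\cdot)$ refers to $|v|\to\infty$ and is uniform in $\e$. We use that $k*b=o(|v|^{-3})$ if $\|k\|_1\le C$ and $0\le k(y)\le C|y|^{-a}$ with $a>3$.

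\emph{Estimates of $Q_2,Q_3,Q_4$.} Since $S(y)\le C|y|^{1-2s}$, we have $Q_2=o(|v|^{-9})$. Integrating in $q$ first gives
\[
|Q_3|\le Cb_1\int\e^3w_p^2|p|^{-1}b_2\dd p=o(|v|^{-9}).
\]
Since $|v_2|^2+|v_4|^2\ge|v|^2$, we have $|J|\le Cb_1(b_2+b_3+b_4)$. For $i=2,3,4$, \eqref{pol} shows that $\cI[|w_pw_q|b_i]=k_i*b$, with $\|k_i\|_1\le C$ and $k_i(y)\le C|y|^{-s-1}$. Hence $Q_4=o(|v|^{-9})$.

\emph{Estimate of $Q_1$ for $|p|>|v|/2$.} This part is at most $C\cI[1_{\{|p|>|v|/2\}}w_p^2b_2b_4]$. Where $|v_2|\ge|v|/2$, use $b_2\le Cb_1$ and integrate in $p$ first. Elsewhere $|v_4|\ge|v|/2$, and we integrate in $q$ first. In both cases the result is
\begin{equation}\label{far}
O(|v|^{-5-2s})=o(|v|^{-9}).
\end{equation}

\emph{Estimate of $Q_1$ for $|p|\le|v|/2$.} Since $f_4\theta_3\ge0$, we may replace $f_2-f_1$ by $N(b_2-b_1)$. As $p\perp q$,
\[
Y:=|v_2|^2-|v_1|^2=2v_4\cdot p+|p|^2,\qquad b_2-b_1=-3\jv^{-8}Y+O(\jv^{-10}Y^2).
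\]
Let $\cI'$ be $\cI$ restricted to $|p|\le|v|/2$. The term $2v_4\cdot p$ is odd in $p$, and most of the mass of $f$ lies in a fixed ball. So, for large $|v|$,
\[
\cI'[w_p^2f_4Y]=8\pi\int\frac{f_4}{|q|}\dd q\int_0^{|v|/2}w^2r^3\dd r\ge\frac{m_0}{|v|}.
\]
Moreover
\[
\cI'[w_p^2f_4Y^2]\le\frac C{|v|}\Big(1+\int_0^{|v|}w^2r^5\dd r\Big)=o(|v|),\qquad\e^3\cI'[w_p^2f_3f_4|Y|]\le\frac{C\e^2}{|v|}.
\]
For small $\e$ and large $|v|$, this part of $Q_1$ is therefore at most $-Nm_0|v|^{-9}$. This proves (ii).

Finally, the bound $\cI[w_p^2(b_3+b_4)]\le C\e^{-2}$ and \eqref{far} give $\cI[W(b_1b_3+b_2b_4)]\le C_\e b_1$. This proves (iii).
\end{proof}

\subsection{The continuity argument}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{bar}(iii) and Section \ref{strong}, there is a unique local strong solution $f^\e$. The norm $\|f^\e(t)/b\|_\infty$ is continuous in $t$, and the solution can be continued while this norm is bounded. Let $T_\e\in(0,\infty]$ be the first time at which the norm equals $N$.

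{\bf Step 1. Convergence up to time $T_\e$.} We show that
\begin{equation}\label{unif}
\sup_{t<T_\e}\|f^\e(t)-g(t)\|_{L^1_2}\to0.
\end{equation}
Take a sequence $\e\to0$ and times $t_\e<T_\e$ with $t_\e\to t_*\in[0,\infty]$. Theorem \ref{T1} applies on every interval $[0,T]$ with $T<t_*$. Its limit is bounded by $Nb$, so it equals $g$ by Proposition \ref{landau}. Along a subsequence, $f^\e(t_0)\to g(t_0)$ in $L^1$ for almost every $t_0<t_*$, and trivially for $t_0=0$. Under the bound $Nb$, convergence in $L^1$, $L^2$ and $L^1_2$ are equivalent.

Suppose $t_*<\infty$. For $\varphi\in C_c^2$, Lemma \ref{bar}(i) and \eqref{en} give $\frac{\rm d}{{\rm d}t}\|f^\e-\varphi\|_2^2\le C_\varphi$. Hence
\[
\limsup_{\e\to0}\|f^\e(t_\e)-\varphi\|_2^2\le\|g(t_0)-\varphi\|_2^2+C_\varphi(t_*-t_0).
\]
Let $t_0\to t_*$, taking $t_0=0$ if $t_*=0$, and then let $\varphi\to g(t_*)$ in $L^2$. Since $g$ is continuous in time, $f^\e(t_\e)-g(t_\e)\to0$.

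Suppose $t_*=\infty$. Let $\cM$ be the Maxwellian with the mass, momentum and energy of $f_0$. We have $H_\e(f^\e)=H(f^\e)-m_0+O(\e^3)$. The entropy inequality from time $t_0$ and the conservation laws give, for the relative entropies,
\[
\limsup_{\e\to0}H(f^\e(t_\e)|\cM)\le\lim_{\e\to0}H(f^\e(t_0)|\cM)=H(g(t_0)|\cM).
\]
The right side tends to $0$ as $t_0\to\infty$. By the Csisz\'ar--Kullback--Pinsker inequality, both $f^\e(t_\e)$ and $g(t_\e)$ tend to $\cM$. This proves \eqref{unif}.

{\bf Step 2. Large velocities.} By Lemma \ref{bar}(ii), for $|v|\ge R_0$ and $t<T_\e$,
\begin{equation}\label{out}
Nb-f^\e(t)\ge e^{-C_\e t}(Nb-f_0)\ge\tfrac34e^{-C_\e t}Nb.
\end{equation}

{\bf Step 3. Level sets at bounded velocities.} Let $\varphi=Nb/2+\Theta$, where $\Theta\ge0$ is smooth, vanishes on $B_{R_0}$, and equals $N$ outside $B_{R_0+1}$. For $l\ge0$ put
\[
u_l=(f^\e-\varphi-l)_+,\qquad\m(l)=\sup_{t<T_\e}|\{u_l(t)>0\}|.
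\]
Then $u_l(0)=0$, and $u_l$ is supported in $B_{R_0+1}$. On $\{u_0>0\}$ we have $f^\e-g\ge Nb/4\ge c$. So $\m(0)\to0$ as $\e\to0$, by \eqref{unif}. Lemma \ref{bar}(i) gives
\begin{equation}\label{sub}
\partial_tu_l\le(\cL u_l+C)1_{\{u_l>0\}}.
\end{equation}

Apply Lemma \ref{coer} with $\rho=f^\e1_{B_R}$, $R$ large, and a partition of unity. This yields $[u_l]_\e^2\le C\mathcal E(u_l)+C\|u_l\|_2^2$. For small $\e$ the last term is absorbed by means of \eqref{FK}, so
\[
\|u_l\|_2^2\le C(\m(l)^{2/3}+\e^2)\mathcal E(u_l).
\]
By \eqref{sub} and \eqref{en},
\[
\frac{\rm d}{{\rm d}t}\|u_l\|_2^2\le-\frac{c\|u_l\|_2^2}{\m(l)^{2/3}+\e^2}+C\m(l)^{1/2}\|u_l\|_2.
\]
Consequently, for $l'>l\ge0$,
\[
(l'-l)\,\m(l')^{1/2}\le\sup_{t<T_\e}\|u_l\|_2\le C_1\m(l)^{1/2}(\m(l)^{2/3}+\e^2).
\]
Set $l_0=0$ and $l_{j+1}=l_j+2C_1((4^{-j}\m(0))^{2/3}+\e^2)$. By induction, $\m(l_j)\le4^{-j}\m(0)$. For $n=\lceil1/\e\rceil$ and small $\e$ we obtain
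\[
l_n\le C(\m(0)^{2/3}+\e)\to0,\qquad\m(l_n)\le4^{-1/\e}.
\]

{\bf Step 4. From a tiny level set to a pointwise bound.} Let $u=u_{l_n}$. On $B_{R_0+1}$, \eqref{pol} gives $\cI[w_p^2f_4]\ge c\e^{-2}$, and
\[
\cI[w_p^2f_4u_2]\le C\e^{-4}\int\frac{u(v+p)}{|p|}\dd p\le C\e^{-4}\m(l_n)^{2/3}\le C.
\]
So \eqref{sub} implies $\partial_tu\le-c\e^{-2}u+C$, and hence $u\le C\e^2$. For small $\e$ it follows that
\[
f^\e(t)\le Nb/2+l_n+C\e^2\le\tfrac34Nb\qquad\text{on }B_{R_0},\quad t<T_\e.
\]
If $T_\e$ were finite, this bound and \eqref{out} would give $\|f^\e(T_\e)/b\|_\infty<N$, contrary to the definition of $T_\e$. Thus $T_\e=\infty$ for small $\e$, and \eqref{unif} completes the proof.
\end{proof}

\section{Appendix}

\begin{proposition}\label{landau}
Let $0\le f_0\le C_0e^{-\beta|v|^2}$, $f_0\neq0$. Then Eq.{\rm(FPL)} has a solution $g\in C([0,\infty);L^1)$ with datum $f_0$, which is the only bounded weak solution on each interval $[0,T]$. It satisfies $H(g(t)|\cM)\to0$ as $t\to\infty$, and $\sup_{t\ge0}\|\jv^6g(t)\|_\infty<\infty$.
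\end{proposition}

\begin{proof}
We use the following known results.
\begin{enumerate}
\item There is a global solution $g$. For $t>0$ it is smooth and in the Schwartz class, and its Fisher information is finite and nonincreasing \cite[Theorem 1.2]{GS}. By the local theory \cite{HST,GL}, $g$ is continuous in $L^1$ and $\jv^6g$ is bounded on bounded time intervals.
\item Weak solutions are unique in $L^\infty(0,T;L^1_2)\cap L^1(0,T;L^\infty)$ \cite{F}.
\item Every moment of $g$ is $O(1+t)$, and $H(g(t)|\cM)$ decays faster than any power of $t$ \cite{CDH}. By interpolation, every moment is bounded uniformly in time.
\item $\|g(t+1)\|_\infty$ is bounded in terms of $\|g(t)\|_{L^1_7}$ and the Fisher information of $g(t)$; see \cite{GL} and the introduction of \cite{GGL}.
\end{enumerate}
So $g$ is bounded on $[0,\infty)\times\R$, and all polynomially weighted $L^r$ norms of $g$, $r<\infty$, are bounded uniformly in time. It remains to bound $F=\jv^6g$ for $t\ge1$.

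The equation reads $\partial_tg={\mathsf A}:D^2g+8\pi g^2$, where ${\mathsf A}=(\Pi(z)/|z|)*g$. This matrix satisfies $\partial_i\partial_j{\mathsf A}_{ij}=-8\pi g$ and the standard bounds $c\jv^{-3}{\rm I}\le{\mathsf A}\le C{\rm I}$; see \cite[Section 1]{GGL}. For $l\ge1+\|F(1)\|_\infty$ put $u=(F-l)_+$ and $\m(l)=\sup_{t\ge1}|\{F(t)>l\}|<\infty$. Testing the equation for $F$ with $u$ and using Sobolev's inequality, we get
\[
\frac{\rm d}{{\rm d}t}\|u\|_2^2\le-c\|\jv^{-3/2}u\|_6^2+C\int Fu.
\]
H\"older's inequality and the weighted bounds give
\[
\int Fu\le C\m(l)^{2/3}\|\jv^{-3/2}u\|_6,\qquad\|u\|_2\le C\|\jv^{-3/2}u\|_6.
\]
Hence $\frac{\rm d}{{\rm d}t}\|u\|_2^2\le-c\|u\|_2^2+C\m(l)^{4/3}$. Since $u(1)=0$, it follows that $(l'-l)^2\m(l')\le C\m(l)^{4/3}$ for $l'>l$. By Stampacchia's iteration lemma, $\m$ vanishes at a finite level.
\end{proof}

\end{document}
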